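\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts}

\newcommand{\scalar}[2]{\left\langle #1, \, #2 \right\rangle}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sR}{\mathsf{R}}

\title{AdS instability: resonant system for gravitational perturbations of AdS${}_{d+1}$ without symmetry assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We study small perturbations of anti-de Sitter space governed by the vacuum Einstein equations in any dimension $d+1\geq4$, imposing no symmetry. We prove that no secular terms arise at the second order and that only those of the $(+,+,-)$ type arise at the third. The resulting resonant system is Hamiltonian, is invariant under all AdS isometries and conserves the wave action. In particular, this proves the vanishing of secular terms found numerically by Hunik-Kostyra and Rostworowski in the biaxial Bianchi IX ansatz. On the infinite-dimensional invariant subspace of maximally rotating gravitational waves we obtain all interaction coefficients in closed form, for every $d$. For $d=3$ the lowest of them reproduces the known frequency shift of the geon of Dias, Horowitz and Santos.
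}

\begin{document}
\maketitle

\section{Introduction}

With reflecting boundary conditions, waves in anti-de Sitter (AdS) space cannot disperse, and their linear frequencies are all integers. Weak nonlinear effects therefore accumulate. Bizo\'n \& Rostworowski (2011)~\cite{br} found numerically that spherically symmetric scalar perturbations of amplitude $\varepsilon$ can form black holes after a time of order $\varepsilon^{-2}$. Instability has since been proved for massless Vlasov matter~\cite{mos}, and weak turbulence has been studied rigorously on Schwarzschild--AdS backgrounds~\cite{km}.

The standard description of the time scale $\varepsilon^{-2}$ is the resonant system, introduced in this context by Balasubramanian, Buchel, Green, Lehner \& Liebling (2014)~\cite{bbgll} and Craps, Evnin \& Vanhoof (2014)~\cite{cev1}. The spectrum allows three kinds of resonances $\omega=\omega_1\pm\omega_2\pm\omega_3$, labelled $(+,+,+)$, $(+,+,-)$ and $(+,-,-)$. For the spherically symmetric scalar field only the second kind occurs~\cite{cev1}. This selection rule yields an additional conservation law and forces any transfer of energy to high frequencies to be accompanied by a transfer to low ones~\cite{cev2,bgll}. Without spherical symmetry, selection rules were proved for a test scalar field by Yang (2015)~\cite{yang} and by Evnin \& Nivesvivat (2016)~\cite{en}, who derived them from the AdS isometries.

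Much less is known in vacuum. Third order calculations have been carried out for selected modes and combinations of a few modes~\cite{dhs,ds,ros,ff}. On this basis Rostworowski (2017)~\cite{ros} suggested that $(+,+,+)$ resonances are absent there too. Hunik-Kostyra \& Rostworowski (2020)~\cite{hr} derived the resonant system for AdS${}_5$ in the biaxial Bianchi IX ansatz. They found numerically that its $(+,+,+)$ and $(+,-,-)$ coefficients vanish, gave recurrence relations for the remaining ones, and proposed the construction for arbitrary gravitational perturbations as a further goal.

In this work we carry out that construction for all $d\geq3$, with two results.
\begin{enumerate}
\item For any finite superposition of gravitational modes there are no secular terms at the second order, and no $(+,+,+)$ or $(+,-,-)$ terms at the third. The resonant system (\ref{resonant}) is Hamiltonian, $so(d,2)$ invariant, and conserves the wave action. The numerical observation of~\cite{hr} is a special case.
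\item The maximally rotating modes, one for each azimuthal number $m\geq2$, span an invariant subspace. There the Hamiltonian is the Hartree energy (\ref{hartree}), and all its coefficients are given by the closed formula (\ref{Hdiag})--(\ref{cr}).
\end{enumerate}
As in~\cite{cev1,hr}, these are statements about the perturbation expansion. We do not estimate its remainder.

For the first result we use the raising operator argument of~\cite{en}. To apply it to gravity we show that eliminating the second order metric leaves a quartic form which is gauge independent and invariant under all isometries. The second result has predecessors for scalar fields. Maximally rotating truncations were studied in~\cite{cel}, gravitational binding energies of scalar particles were computed in~\cite{fs,ffl}, and the description of such states by a pair potential on the hyperbolic disc appears in~\cite{kma}. Binding energies involving spinning particles have been studied at large angular momentum~\cite{hlmpr}. For $d=4$ our coefficients should also be related by supersymmetry to the supergravity spectrum of~\cite{adhp}. We are not aware of an earlier formula for two gravitons at all angular momenta. Our calculation rests on the fact that the positive frequency part of a maximally rotating wave is an exact complex Siklos solution~\cite{sik}. We perturb it using the light-cone gauge~\cite{met2} and Wald's method of adjoints~\cite{wald}; the decoupling that we find is an instance of that in~\cite{dr,god}.

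In section~\ref{setup} we fix the class of perturbations, and in section~\ref{construction} we construct the resonant system. Section~\ref{closed} gives the closed form of the interaction coefficients, and section~\ref{consequences} compares it with known results. Three appendices contain the technical parts of the proofs.

\section{Setup of the system}
\label{setup}

Let $d\geq3$ and $\Lambda=-d(d-1)/2$. We put $16\pi G=1$ and restore $G$ in the final formulas. The AdS metric is
\begin{equation}
g_0=\frac{-dt^2+dx^2+\sin^2\!x\,d\Omega_{d-1}^2}{\rho^2}\,,\qquad \rho=\cos x\,.
\end{equation}
This spacetime covers the hyperboloid $|Z|^2-|X|^2=1$, where $Z=e^{it}/\rho$, $X\in\mathbb{R}^d$ and $|X|=\tan x$. Its volume element is $dt\,d^dX$. The complexified Killing fields act on tensors by Lie derivatives $\Lie_\xi$, and ``invariant'' refers to this action.

Let $\cC$ be the class of smooth complex tensor fields with the following properties.
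\begin{itemize}
\item They are finite sums of terms proportional to $e^{-i\omega t}$, $\omega\in\mathbb{Z}$, each lying in a finite-dimensional representation of $SO(d)$.
\item Their components in the static orthonormal frame are $O(\rho^{d-1/2})$, and remain so after applying $\partial_t$, $\rho\partial_\rho$ and angular derivatives any number of times.
\end{itemize}
The second property fixes the metric at infinity and admits the normal modes, which decay as $\rho^d$. The class $\cC$ is preserved by $\nabla$, by products and by Killing fields. We use the time-averaged bilinear pairing
\begin{equation}
\scalar{h}{h'}=\frac1{2\pi}\int_0^{2\pi}dt\int d^dX\;h_{ab}h'^{ab}\,.
\end{equation}
A cutoff in $\rho$ shows that the divergence of a periodic current $\mathcal{V}$ integrates to zero if both $\nabla\cdot\mathcal{V}$ and $\mathcal{V}(\log\rho)$ are integrable. In particular, we may integrate by parts freely in $\cC$.

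We expand the variational derivative of the Einstein--Hilbert action at $g=g_0+h$ as
\begin{equation}
-\sqrt{\det g/\det g_0}\,\left(G^{ab}+\Lambda g^{ab}\right)=\Big(Lh+\tfrac12\cG_2(h,h)+\tfrac16\cG_3(h,h,h)+\dots\Big)^{ab},
\end{equation}
with symmetric multilinear $\cG_2$ and $\cG_3$. The third and fourth variations of the action,
\begin{equation}
A_3=\scalar{h_1}{\cG_2(h_2,h_3)},\qquad A_4=\scalar{h_1}{\cG_3(h_2,h_3,h_4)},
\end{equation}
are totally symmetric invariant forms on $\cC$, and $L$ is symmetric. Let $\cK$ be the kernel of $L$ in $\cC$. In appendix~\ref{appA} we prove the following criterion for the absence of secular terms. If $S\in\cC$ is symmetric and divergence free, then
\begin{equation}
\label{fredholm}
Lh=S\ \text{ has a solution }h\in\cC\quad\Longleftrightarrow\quad\scalar{e}{S}=0\ \text{ for all }e\in\cK\,.
\end{equation}

\section{Construction of the resonant system}
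\label{construction}

We expand the metric as $g=g_0+\varepsilon h^{(1)}+\varepsilon^2h^{(2)}+\varepsilon^3h^{(3)}+\dots$.

\subsection{First order perturbations}

The equation $Lh^{(1)}=0$ is well understood~\cite{fro,met1,iw}, and we quote what we need. Modulo gauge perturbations $\Lie_\xi g_0$ with $\xi\in\cC$,\footnote{If $\Lie_\xi g_0\in\cC$, then $\xi\in\cC$ up to a Killing field. This follows by integrating the Killing transport equations from infinity, since $d-1/2>2$.} the space $\cK$ is $V\oplus\bar V$. Here $V$ is spanned by the normal modes of scalar, vector and (for $d\geq4$) tensor type, with the respective frequencies
\begin{equation}
\label{spectrum}
\omega=d-2+l+2n,\qquad d-1+l+2n,\qquad d+l+2n\qquad(l\geq2,\ n\geq0).
\end{equation}
The space $V$ is the irreducible unitary representation of $so(d,2)$ with lowest energy $d$ and spin two. Thus it is generated by the Killing fields from the modes with $\omega=d$, and the symplectic product
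\begin{equation}
\label{product}
(e,e')=-i\scalar{\bar e}{L(te')}
\end{equation}
is invariant and positive definite on $V$. We write $h^{(1)}=\alpha+\bar\alpha$ with $\alpha=\sum_n\alpha_ne_n\in V$, where $e_n$ are orthonormal modes of frequencies $\omega_n$.

These facts imply, by the argument of~\cite{en}, that
\begin{equation}
\label{rule}
\text{every invariant multilinear form on }V^{k}\times\bar V\text{ with }k\geq2\text{ vanishes.}
\end{equation}
Indeed, the last argument is a sum of terms $\Lie_{\xi_1}\cdots\Lie_{\xi_r}\bar e$, where $e$ has frequency $d$. By invariance we can move the derivatives onto the other arguments, which stay in $V$. The total frequency is then at least $kd-d>0$, so invariance under $\partial_t$ gives zero. The same holds with $V$ and $\bar V$ exchanged. Invariant forms on $V^k$ or on $\bar V^k$ vanish by invariance under $\partial_t$ alone.

\subsection{Second order perturbations}

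The second order equation is $Lh^{(2)}=-\frac12\cG_2(h^{(1)},h^{(1)})$. For $h_1,h_2\in\cK$ the Bianchi identity implies that $\cG_2(h_1,h_2)$ is divergence free, and so orthogonal to gauge perturbations. Hence $A_3$ defines an invariant form on $V\oplus\bar V$. Every way of distributing its three arguments between $V$ and $\bar V$ was excluded above, so $A_3$ vanishes on $\cK$. By (\ref{fredholm}) there is $w(h_1,h_2)\in\cC$, unique modulo $\cK$, such that
\begin{equation}
\label{w}
L\,w(h_1,h_2)=-\cG_2(h_1,h_2)\,.
\end{equation}
Thus $h^{(2)}=\frac12w(h^{(1)},h^{(1)})$ is periodic in time: \emph{there are no secular terms at the second order}.

\subsection{Third order perturbations and the flow equations}

At the third order we have
\begin{equation}
Lh^{(3)}=-S^{(3)},\qquad S^{(3)}=\tfrac16\cG_3(h^{(1)},h^{(1)},h^{(1)})+\cG_2(h^{(1)},h^{(2)})\,.
\end{equation}
The source is again divergence free by the Bianchi identity. For $h_1,\dots,h_4\in\cK$ put $w_{ij}=w(h_i,h_j)$ and
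\begin{equation}
\label{quartic}
\cA(h_1,h_2,h_3,h_4)=A_4(h_1,h_2,h_3,h_4)-\scalar{w_{12}}{Lw_{34}}-\scalar{w_{13}}{Lw_{24}}-\scalar{w_{14}}{Lw_{23}}.
\end{equation}
By (\ref{w}) and the symmetry of $A_3$, the resonant part of the source is
\begin{equation}
\label{projection}
\scalar{e}{S^{(3)}}=\tfrac16\,\cA(e,h^{(1)},h^{(1)},h^{(1)})\,,\qquad e\in\cK\,.
\end{equation}

Since $L$ is symmetric, $\cA$ is totally symmetric and does not change when elements of $\cK$ are added to the $w_{ij}$. Differentiating (\ref{w}) along a Killing field gives
\[
\Lie_\xi w(h_1,h_2)=w(\Lie_\xi h_1,h_2)+w(h_1,\Lie_\xi h_2)\quad\text{modulo }\cK\,.
\]
It follows that $\cA$ is invariant, whatever gauge is used to solve (\ref{w}). Finally, the left side of (\ref{projection}) vanishes when $e$ is a gauge perturbation. By polarization, $\cA$ is therefore a form on $V\oplus\bar V$.

Now (\ref{rule}) shows that $\cA$ vanishes unless two arguments lie in $V$ and two in $\bar V$. The $(+,+,+)$ and $(+,-,-)$ terms driving the mode $e_n$ are multiples of $\cA(\bar e_n,\alpha,\alpha,\alpha)$ and $\cA(\bar e_n,\alpha,\bar\alpha,\bar\alpha)$. Hence \emph{all $(+,+,+)$ and $(+,-,-)$ secular terms vanish}.

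To remove the remaining terms we let $\alpha$ depend on $\tau=\varepsilon^2t$. This adds the divergence free term $[L,t]\,\partial_\tau h^{(1)}$ to $S^{(3)}$. By (\ref{fredholm}), (\ref{product}) and (\ref{projection}), a solution $h^{(3)}\in\cC$ then exists if and only if
\begin{equation}
\label{resonant}
i\frac{d\alpha_n}{d\tau}=\frac{\partial H}{\partial\bar\alpha_n}=-\frac12\sum_{\omega_i+\omega_j=\omega_k+\omega_n}\cA(e_i,e_j,\bar e_k,\bar e_n)\,\alpha_i\alpha_j\bar\alpha_k\,,\qquad H=-\frac14\cA(\alpha,\alpha,\bar\alpha,\bar\alpha)\,.
\end{equation}
This is the resonant system. Its Hamiltonian is invariant under $so(d,2)$ and under a common phase rotation of all $\alpha_n$. It therefore conserves $H$, the wave action $N=\sum_n|\alpha_n|^2$, and the charges $(\alpha,i\Lie_\xi\alpha)$ of all Killing fields. These include the linearized energy $\sum_n\omega_n|\alpha_n|^2$.

\subsection{The biaxial Bianchi IX ansatz}

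In this subsection $d=4$, and $B_1,B_2,A_2,\delta_2$ are the expansion coefficients of the metric functions of~\cite{hr}. That paper normalizes time by $\delta(t,0)=0$. Normalizing by $\delta(t,\pi/2)=0$ instead adds a periodic function $f(t)$ to $\delta_2$, and so adds $-2f\ddot B_1-\dot f\dot B_1$ to the source of the third order equation for $B$. The mean of $f$ is a combination of squared amplitudes and contributes only $(+,+,-)$ terms. The rest of $f$ is $-\dot q$ with $q$ periodic. Its contribution is the linear wave operator applied to $q\dot B_1$, which is not resonant. Thus the $(+,+,+)$ and $(+,-,-)$ coefficients do not depend on the normalization.

In the second normalization the metric with $B=\varepsilon B_1+\varepsilon^2B_2$, $A=1+\varepsilon^2A_2$, $\delta=\varepsilon^2\delta_2$ has Taylor coefficients in $\cC$ and solves the Einstein equations to second order. The equation for $B$ is the traceless angular part of these equations, and the modes of $B$ are traceless angular tensors. The resonant part of the source in~\cite{hr} is therefore a nonzero constant multiple of (\ref{projection}). Consequently its $(+,+,+)$ and $(+,-,-)$ coefficients, denoted there by $Q_{ijkl}$ and $U_{ijkl}$, vanish for all resonant values of the indices.

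\section{Closed form expressions for the interaction coefficients}
\label{closed}

\subsection{Maximally rotating waves}

Write $W=X^1+iX^2$ and $Y=(X^3,\dots,X^d)$, and let $m$ be the azimuthal number in the $W$ plane. By (\ref{spectrum}), $\omega-m\geq d-2$ on $V$, with equality only for the scalar type modes with $n=0$ and $m=l$. Both $\omega$ and $m$ are conserved in each term of (\ref{resonant}), so these modes span an invariant subspace. We set
\begin{equation}
\kappa=d+2,\qquad\mu=\frac d2-1,\qquad\zeta=\frac WZ,\qquad\lambda=1-|\zeta|^2,\qquad\sigma=\frac1{1+|Y|^2}\,,
\end{equation}
so that $\rho^2=\sigma\lambda$. The subspace consists of the transverse traceless tensors
\begin{equation}
\label{hF}
h_F=\phi\,k\otimes k\,,\qquad k=Z\,dW-W\,dZ\,,\qquad\phi=Z^{-\kappa}F(\zeta)\,,
\end{equation}
where $F$ is a polynomial. The monomial $\zeta^n$ gives $\omega=d+n$ and $m=n+2$.

To see that these are solutions, introduce the complex Poincar\'e coordinates
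\[
u=\zeta,\qquad v=\frac{\bar W}{2Z},\qquad z^I=(y,z^i)=\Big(\frac1Z,\frac{Y^i}Z\Big).
\]
They are smooth bounded functions on the real spacetime. The coframe $(du,dv,dz^I)/y$ and its dual are bounded in the static frame, and tensor calculus works as in real coordinates. The vector dual to $k$ is the Killing field $\partial_v$, and
\begin{equation}
\label{siklos}
g_s=g_0+s\,h_F=\frac{2\,du\,dv+s\,y^dF(u)\,du^2+dz^Idz^I}{y^2}\,.
\end{equation}
This is a Siklos metric. It solves the Einstein equations exactly, because $\partial_y^2-(d-1)y^{-1}\partial_y$ annihilates $y^d$. In particular we may take $w(h_F,h_F)=0$.

The group $SU(1,1)$ acting linearly on $(Z,W)$ preserves $k$ and $Y$. It acts on $F$ by the holomorphic discrete series, whose invariant norm is given by $\|\zeta^n\|^2=n!/(\kappa)_n$, where $(\kappa)_n$ is the rising factorial. Hence $(h_F,h_F)=N_d\|F\|^2$. For transverse traceless tensors (\ref{product}) reduces to $\scalar{\bar e}{i\rho^2\nabla_te'}$. Using $k\cdot\bar k=2/\sigma$ and $\bar k\cdot\nabla_tk=2i/\rho^2$, we get
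\begin{equation}
\label{Nd}
N_d=4\int d^dX\left(\frac{\kappa\rho^{2\kappa+2}}{\sigma^2}-\frac{2\rho^{2\kappa}}\sigma\right)=\frac{4\pi^{\mu+1}(d-1)\,\Gamma(\mu+2)}{(d+1)\,\Gamma(d)}\,.
\end{equation}

\subsection{Reduction to scalar equations}

Put $h=h_F$ and $w=w(h,\bar h)$, chosen with $\omega=m$ like its source. Let $L_s=L+sL_1+s^2L_2+\dots$ be the linearized Einstein operator of $g_s$, so that $L_1=\cG_2(h,\cdot)$ and $L_2=\frac12\cG_3(h,h,\cdot)$. Then (\ref{quartic}) gives
\begin{equation}
\label{H1}
H=-\tfrac12\scalar{\bar h}{L_2\bar h}-\tfrac12\scalar{w}{L_1\bar h},\qquad Lw=-L_1\bar h\,.
\end{equation}

For a perturbation $\psi=f/y^2$ define the traceless matrix $T\psi$ by
\begin{equation}
\label{T}
(T\psi)_{IJ}=\text{traceless part of }\ \partial_v^2f_{IJ}-2\partial_v\partial_{(I}f_{J)v}+\partial_I\partial_Jf_{vv}\,.
\end{equation}
On AdS this is $-2$ times the linearized Weyl tensor evaluated on $(\partial_v,y\partial_I,\partial_v,y\partial_J)$, so it is gauge invariant. On symmetric traceless matrices let
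\begin{equation}
\cO_s=\Box-M-s\,\phi\,\partial_v^2\,.
\end{equation}
Here $\Box$ is the scalar wave operator of AdS. The matrix $M$ equals $\Delta(\Delta-d)$, with $\Delta=d-2$, $d-1$, $d$ on the parts that are respectively scalar, vector and tensor under $O(d-2)$.

Appendix~\ref{appB} establishes three facts. First, there is a differential operator $\sR$, independent of $s$, such that
\begin{equation}
\label{factor}
L_s\sR=\tfrac12T^\dagger\cO_s\,,\qquad\sR^\dagger L_s=\tfrac12\cO_sT\,,
\end{equation}
where $\dagger$ is the formal transpose. Second, $\bar h=\sR\,\Xi+\Lie_\xi g_0$ with smooth $\Xi$ and $\xi$, whose growth permits the integrations by parts below. Third, $Tw=\partial_v^2\Phi$, where $\Phi$ is the regular solution with $\omega=m$ and falloff $\rho^\Delta(\Phi_0+O(\rho^2))$ of
\begin{equation}
\label{J}
\cO_0\Phi=J\,,\qquad J_{IJ}=\phi\,(T\bar h)_{IJ}=4d(d-1)\,\sigma^d\,\cD\,\Big(n_In_J-\frac{\delta_{IJ}}{d-1}\Big).
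\end{equation}
In this formula $\cD=\lambda^\kappa|F|^2$, and $n_I=(1-2\sigma,-2\sigma Y^i)$ is a unit vector.

Put $\eta=\Lie_\xi h$ and $f=\partial_v^2\Xi$, so that $\partial_v^2f=T\bar h$. Gauge invariance gives $L_s(\Lie_\xi g_0+s\eta)=0$. Therefore $L_s\bar h=\frac12T^\dagger\cO_s\Xi-sL_s\eta$, and comparing powers of $s$ yields
\[
L_1\bar h=-\tfrac12T^\dagger(\phi f)-L\eta\,,\qquad L_2\bar h=-L_1\eta\,.
\]
In (\ref{H1}) the terms containing $\eta$ add up to $\frac12\scalar{L_1\bar h+Lw}{\eta}=0$. What remains is
\begin{equation}
\label{H2}
H=\tfrac14\scalar{Tw}{\phi f}=\tfrac14\scalar{\partial_v^2\Phi}{\phi f}=\tfrac14\scalar{\Phi}{J}.
\end{equation}

\subsection{The Hamiltonian as a Hartree energy}
\label{sechartree}

Functions with $\omega=m$ depend only on $\zeta$ and $Y$. Let $\Delta_H=\lambda^2\partial_\zeta\partial_{\bar\zeta}$ and $dA=4\,d^2\zeta/\lambda^2$ be the Laplacian and area element of the hyperbolic disc. With $r=|Y|$, on such functions
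\[
\Box=\frac1\sigma\partial_r^2+\Big(4r+\frac{d-3}{\sigma r}\Big)\partial_r+\frac1{r^2}\Delta_{S^{d-3}}+4\sigma\Delta_H\,.
\]
By covariance, the three parts of $\Phi$ are spherical harmonics in $Y$ of degrees $l=0,1,2$ (for $d=3$ there are two parts, even and odd). In each case $-M=2(d-2)-l(l+d-4)$. Hence all parts satisfy the same identity
\begin{equation}
\cO_0\Phi=\big(\Delta_Y+4\sigma^2\Delta_H\big)(\Phi/\sigma)\,.
\end{equation}
The map $Y\mapsto n$ is the inverse stereographic projection onto $S^{d-2}$, with metric $4\sigma^2dY^2$. Conformal covariance of $\Delta_Y$ turns (\ref{J}) into
\begin{gather}
\label{poisson}
\cY\,(\sigma^{-\mu}\Phi)=-d(d-1)\,\cD\,\Theta\,,\\
\cY=-\Delta_H-\Delta_{S^{2\mu}}+\mu(\mu-1)\,,\qquad\Theta_{IJ}=\sigma^{d/2}\Big(n_In_J-\frac{\delta_{IJ}}{d-1}\Big).\nonumber
\end{gather}
Near the pole $\sigma=0$, the scalar part of $\sigma^{-\mu}\Phi$ is a function of $\zeta$ plus $O(\sigma)$, the vector part is odd and $O(\sigma^{1/2})$, and the tensor part is $O(\sigma)$. There is no flux through the pole, so (\ref{poisson}) holds on the whole sphere.

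On harmonics of degree $l$ on $S^{2\mu}$ we have $\cY=b(b+1)-\Delta_H$ with $b=l+\mu-1$. Its Green function is $G_b=Q_b(\cosh\delta)/2\pi$, where $\delta$ is the hyperbolic distance and $Q_b$ is the Legendre function. Both $\sigma^{-\mu}\Phi$ and $G_b*\cD$ are $O(\lambda^\mu)$. No nonzero regular homogeneous solution is, since its Fourier modes behave as $\lambda^{-b}$, or as $\lambda^{1/2}\log\lambda$ if $b=-\frac12$. So (\ref{poisson}) is solved by the inverse $\cY^{-1}$ built from the $G_b$. Since $d^dX=2^{-d}\sigma^{1-d}dA\,dn$, equation (\ref{H2}) becomes
\begin{equation}
\label{hartree}
H=-\frac{d^2(d-1)^2}{2^d}\int_{\mathbb{H}^2\times S^{d-2}}dA\,dn\;\cD\,\Theta_{IJ}\;\cY^{-1}\big(\cD\,\Theta_{IJ}\big)\,.
\end{equation}
The operator $\cY$ is the conformal Laplacian of the conformally flat space $\mathbb{H}^2\times S^{d-2}$. Thus (\ref{hartree}) is an attractive Newtonian energy in $d$ dimensions.

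\subsection{The eigenvalues}

The tensor square of the maximally rotating subspace consists of polynomials in two variables $\zeta_1,\zeta_2$. Under $SU(1,1)$ it splits into inequivalent irreducible summands, labelled by $j\geq0$ and spanned by
\[
\big(\zeta_1^2\partial_{\zeta_1}+\kappa\zeta_1+\zeta_2^2\partial_{\zeta_2}+\kappa\zeta_2\big)^n(\zeta_2-\zeta_1)^j\,,\qquad n\geq0\,.
\]
Let $\Pi_j$ be the corresponding orthogonal projections. By invariance,
\begin{equation}
\label{Hdiag}
H=\frac12\sum_{j\ \mathrm{even}}\gamma_j\,\big(\alpha\otimes\alpha,\ \Pi_j\,\alpha\otimes\alpha\big)\,.
\end{equation}
The interaction coefficients in (\ref{resonant}) are the matrix elements of $\sum_{j\,\mathrm{even}}\gamma_j\Pi_j$, each of which is a finite sum. Evaluating (\ref{hartree}) in appendix~\ref{appC}, we obtain
\begin{equation}
\label{gamma}
\boxed{\ \gamma_j=-\frac{2G\,(d-2)\,\Gamma(d-1)^2}{(d-1)\,\pi^\mu\,\Gamma(\mu)}\;\frac{j!}{(j+2d+2)!}\;\sum_{r=0}^4c_r\,\frac{\Gamma(j+3\mu+7-r)}{\Gamma(j+\mu+1+r)}\ }
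\end{equation}
where $\mu=d/2-1$ and
\begin{gather}
c_0=1,\qquad c_1=\frac4\mu\left(9\mu^3+18\mu^2+13\mu+3\right),\nonumber\\
c_2=\frac{2(\mu+1)}\mu\left(163\mu^4+427\mu^3+372\mu^2+124\mu+12\right),\label{cr}\\
c_3=(\mu+1)^2(\mu+2)^2\,c_1,\qquad c_4=\left[(\mu)_4\right]^2.\nonumber
\end{gather}

\section{Consequences and comparison with known results}
\label{consequences}

All $c_r$ are positive, so all $\gamma_j$ are negative. Each single mode $F\propto\zeta^n$ is a stationary solution of (\ref{resonant}), since the resonance condition allows it to drive only itself. Thus in every dimension every maximally rotating mode extends to a geon through third order, with a negative frequency shift. For the lowest mode the frequency is $d+\gamma_0J_g/2$, where $J_g=2\varepsilon^2N$ is the angular momentum to leading order.

For $d=3$ the coefficients $c_r$ are $1$, $121$, $\frac{11067}8$, $\frac{27225}{16}$, $\frac{11025}{256}$. At $j=0$ the sum in (\ref{gamma}) equals $313664$, so
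\begin{equation}
\gamma_0=-\frac{4901\,G}{630\,\pi}\,,\qquad\omega=3\left(1-\frac{4901\,GJ_g}{3780\,\pi}\right).
\end{equation}
For $G=1$ this is exactly equation (11) of Dias, Horowitz \& Santos~\cite{dhs}, which was obtained by a direct third order calculation. For $d=4$, with $q=(j+5)(j+6)$, the formula reads
\begin{equation}
\gamma_j=-\frac{16\,G}{3\pi}\;\frac{q^4+152q^3+3124q^2-672q+576}{(j+1)(j+2)\cdots(j+10)}\,,\qquad\gamma_0=-\frac{1982\,G}{175\,\pi}\,.
\end{equation}

Upon quantization, $\gamma_j$ is the binding energy of two gravitons. In holographic terms it is the order $G$ anomalous dimension of the leading-twist operator of spin $j+4$ made of two stress tensors. For large $j$ it behaves as the first fraction in (\ref{gamma}) times $-j^{2-d}$. This leading term coincides, for every $d$, with the gravitational term for two scalars of dimension $d-2$ in equations (2.1) and (2.18) of~\cite{ffl}.

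In particular the $\gamma_j$ are bounded. The right side of (\ref{resonant}) then extends to a bounded cubic map on the $\ell^2$ closure of the maximally rotating subspace, and conservation of $N$ gives global solutions. By the resonance condition, the frequency operator $\Omega$ acts on this map by the Leibniz rule, with a minus sign on the conjugated argument. Interpolation and Gronwall's inequality give, for each integer $p\geq0$,
\begin{equation}
\|\Omega^p\alpha(\tau)\|_{\ell^2}\leq\|\Omega^p\alpha(0)\|_{\ell^2}\,\exp\Big(3^pN|\tau|\sup_j|\gamma_j|\Big).
\end{equation}
Finite-time blow-up, as observed for the spherically symmetric scalar field in~\cite{bmr}, is therefore impossible for maximally rotating gravitational waves. Outside this subspace the coefficients are determined by (\ref{quartic}), but we have not put them in closed form.

\appendix

\section{Solvability of the linearized equations}
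\label{appA}

We prove (\ref{fredholm}). Necessity follows from the symmetry of $L$. For sufficiency, let $C$ be minus the Lichnerowicz Laplacian, so that $C=\nabla^2+2(d+1)$ on traceless symmetric tensors. With $\tilde h$ the trace reverse of $h$,
\begin{equation}
\label{Lform}
Lh=\tfrac12(C-2d)\tilde h-\nabla_{(a}\beta_{b)}+\tfrac12g_0\,\nabla\cdot\beta\,,\qquad\beta=\nabla\cdot\tilde h\,.
\end{equation}
The operator $C$ is symmetric. In constant curvature it commutes with traces, divergences and symmetrized gradients, and hence with $L$.

Fix a frequency and an $SO(d)$ isotypic component of one-forms or of symmetric two-tensors. Then $(C-z)h=S$ is a system of $n$ second order ordinary differential equations in the geodesic radius $r$, whose coefficients converge exponentially as $r\to\infty$. The exponents $a$ of its solutions $h\sim\rho^a$ are the usual indicial roots (cf.~\cite{gl}),
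\[
a(a-d)+s(s+d-2)=z\,,
\]
where $s\in\{0,1,2\}$ is the spin of a component along the boundary. For $z\notin(-\infty,2d-d^2/4]$, half of the roots have real part above $d/2$ and half below. For $z$ near $2d$ the former have real part above $d-\frac12$.

On this domain the decaying homogeneous solutions form an $n$-dimensional space, holomorphic in $z$. So do the solutions smooth at the centre, as one sees by solving the Dirichlet problem in a small ball. These spaces are transversal for large real $z$. Indeed, at fixed frequency $C$ is a spatial Laplacian plus lower order terms with bounded coefficients. Integration by parts, using the positive definite norm of the static frame, then gives
\[
\|\nabla h\|^2+z\|h\|^2\leq\mathrm{const}\,\big(\|h\|\,\|\nabla h\|+\|h\|^2\big)
\]
for a regular decaying solution, which forces $h=0$. The Wronskian of the two spaces thus has only isolated zeros. By variation of constants, $(C-z)^{-1}$ acts on the chosen component of $\cC$ and is meromorphic near $z=2d$, with a polar part of finite rank.

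The Riesz projection at $z=2d$ splits this component as $\mathcal{N}\oplus\mathcal{R}$. Here $\mathcal{N}$ and $\mathcal{R}$ are the kernel and range of a high power of $C-2d$, the space $\mathcal{N}$ is finite-dimensional, and $C-2d$ is bijective on $\mathcal{R}$. Taking each component together with its complex conjugate, the splitting is orthogonal. It is respected by $L$ and by the divergence, so we may treat the two summands separately.

If $S\in\mathcal{R}$, put $\tilde h=2(C-2d)^{-1}S$. Then $\beta\in\mathcal{R}$ and $(C-2d)\beta=2\nabla\cdot S=0$. Hence $\beta=0$, and $Lh=S$ by (\ref{Lform}). On $\mathcal{N}$ the pairing is nondegenerate and $L$ is symmetric, so the range of $L$ is the annihilator of its kernel. This completes the proof.

\section{Perturbations of the Siklos wave}
\label{appB}

\subsection{The factorization}

The metric $\hat g=y^2g_s$ is a pp-wave with parallel vector $\partial_v$, and
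\[
\mathrm{Ric}(g_s)+d\,g_s=\mathrm{Ric}(\hat g)+(d-1)\frac{\hat\nabla\hat\nabla y}y+\hat g\left(\frac{\hat\Box y}y-d\,\frac{|dy|^2-1}{y^2}\right).
\]
Perturb $\hat g$ by $f$ with $f_{va}=0$ and $f_{II}=0$. Its divergence is $\beta_a=\partial_vf_{ua}+\partial_If_{Ia}$, and the variation of the expression above is
\begin{equation}
\label{cE}
\cE_{ab}=\tfrac12\hat\Delta_Lf_{ab}+\hat\nabla_{(a}\beta_{b)}-\frac{d-1}{2y}\big(2\hat\nabla_{(a}f_{b)y}-\hat\nabla_yf_{ab}\big)+\hat g_{ab}\Big(\frac{d\,f_{yy}}{y^2}-\frac{\beta_y}y\Big),
\end{equation}
where $\hat\Delta_L$ is the Lichnerowicz Laplacian of $\hat g$. In particular,
\begin{equation}
\label{constraints}
\cE_{va}=\tfrac12\partial_v\Big(\beta_a-\frac{d-1}yf_{ay}\Big)+\delta_a^u\Big(\frac{d\,f_{yy}}{y^2}-\frac{\beta_y}y\Big).
\end{equation}
Let $D_I=y^{d-1}\partial_Iy^{1-d}$. For symmetric traceless $\Xi_{IJ}$ define $\sR\,\Xi=f/y^2$ by $f_{va}=0$ and
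\begin{equation}
f_{IJ}=\partial_v^2\Xi_{IJ}\,,\qquad f_{uI}=-\partial_vD_J\Xi_{IJ}\,,\qquad f_{uu}=D_ID_J\Xi_{IJ}-2\,\Xi_{yy}/y^2\,.
\end{equation}
Then $\beta_I=(d-1)f_{Iy}/y$ and $\cE_{va}=0$. The connection and curvature of $\hat g$ drop out of the $IJ$ components of (\ref{cE}), because $f_{va}=0$. These components give
\[
y^2\cE_{IJ}=-\tfrac12\Box_{g_s}f_{IJ}-(d-1)\,\delta_{y(I}f_{J)y}+\delta_{IJ}f_{yy}=-\tfrac12(\cO_sf)_{IJ}\,.
\]
Thus $\cE$ is traceless, and $\cE_{IJ}=\partial_v^2E_{IJ}$ with $E=-\cO_s\Xi/(2y^2)$. The Bianchi identity reads $\partial_v\cE_{ua}+D_I\cE_{Ia}=0$. A factor $\partial_v$ can be cancelled from an identity between differential operators, so $\cE_{uI}=-\partial_vD_JE_{IJ}$ and $\cE_{uu}=D_ID_JE_{IJ}$.

Now $L_s\sR\,\Xi$ is $-\cE$ with raised indices. Pairing it with a compactly supported $\psi$ and integrating by parts gives $\frac12\scalar{T\psi}{\cO_s\Xi}$. This is the first identity in (\ref{factor}), and the second is its transpose.

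\subsection{The potential for $\bar h$}

Put $p=z^Iz^I=y^2/\sigma$ and $R=p+2uv=\bar Z/Z$. Then $|p|=\lambda$, $|R|=1$, $\bar\zeta=2v/R$, and
\begin{equation}
\label{hbar}
\bar k=\frac2{y^2}\big(p\,dv-2v^2du-2vz^Idz^I\big)\,,\qquad\bar\phi=y^\kappa R^{-\kappa}\bar F(2v/R)\,.
\end{equation}
With $\theta^I=dz^I/y$, the linearized Weyl tensor of $h$ is, by (\ref{siklos}),
\[
-\frac{d(d-1)}2\,\phi\,\Big[(k\wedge\theta^y)^{\otimes2}-\frac1{d-1}\sum_I(k\wedge\theta^I)^{\otimes2}\Big].
\]
The matrix $(\bar k\wedge\bar\theta^K)(\partial_v,y\partial_I)/\bar k(\partial_v)$ is orthogonal, since it relates two orthonormal bases of $\bar k^\perp/\bar k$. As $\bar\theta^y=dy/y-dR/R$, its row $K=y$ is $\delta_{Iy}-2yz^I/p=n_I$. Conjugating the Weyl tensor and using $\bar k(\partial_v)=2/\sigma$ gives the expression for $J$ in (\ref{J}).

Let $\mathcal{P}$ be the span of the functions $R^{-n}$, $n\geq1$, with coefficients polynomial in $z^i$, $y^{\pm1}$ and $u^{\pm1}$. Since $v=(R-p)/2u$, this space is closed under differentiation and contains the components of $f^0=y^2\bar h$. On $\mathcal{P}$ the operator $\partial_v=2u\,\partial_R$ is injective, and it can be inverted on terms with $n\geq2$. We solve successively
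\[
2\partial_v\xi^u=f^0_{vv}\,,\qquad\partial_v\xi^I=f^0_{vI}-\partial_I\xi^u\,,\qquad\partial_v\xi^v=f^0_{uv}-\partial_u\xi^u+2\xi^y/y\,.
\]
The solutions have degrees in $R$ at most $1-\kappa$, $2-\kappa$ and $3-\kappa$. Then $f=y^2(\bar h-\Lie_\xi g_0)$ has components in $\mathcal{P}$ and $f_{va}=0$. The $vv$ Einstein equation is $\partial_v^2f_{II}=0$, so $f_{II}=0$. The degree of $f_{IJ}$ is at most $2-\kappa\leq-3$, so $\Xi_{IJ}=\partial_v^{-2}f_{IJ}\in\mathcal{P}$ exists. By (\ref{constraints}) and the injectivity of $\partial_v$, we conclude that $\bar h=\sR\,\Xi+\Lie_\xi g_0$.

These $\Xi$ and $\xi$ have poles at $u=0$. We subtract the principal parts of their Laurent series in $u$ at fixed $v$ and $z^I$. The identity for $\bar h$ survives, because $\bar h$ has no pole and the operators in it have coefficients independent of $u$. The new fields are polynomials in $u,v,z^i,y^{\pm1},1/p,1/R$, so they are smooth.

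It remains to bound them. Consider $\xi^u$, $\xi^I$ and $f_{IJ}$, in this order. They are divisible by $y^d$, $y^{d-1}$, $y^{d-2}$. If $v$ has weight two and $z^I$ weight one, they are homogeneous of weights $2-d$, $3-d$, $2-d$. Their principal parts have degrees at most $0,1,1$ in $v$, because $\partial_v\xi^u$, $\partial_v^2\xi^I$ and $\partial_v^2f_{IJ}=(T\bar h)_{IJ}$ have no pole. The coefficients of the principal parts therefore have weights at least $2-d$, $1-d$, $-d$ in $z^I$.

Since $|y|^2=\sigma\lambda$ and $|z^i|^2\leq|p|=\lambda$, a coefficient of weight $q$ that is divisible by $y^a$ is $O(\sigma^{a/2}\lambda^{q/2})$. This bounds the principal parts on $|u|\geq\frac12$. There the unsubtracted functions are $O(y^a)$, and on $|u|\leq\frac12$ the subtracted ones are $O(y^a)$. Altogether,
\begin{equation}
y^{d-2}\xi^u,\quad y^{d-1}\xi^I,\quad y^df_{IJ}\ =\ O(\sigma^{d-1})\,.
\end{equation}
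The same bounds hold after applying $y\partial_u$, $\partial_v$ or $y\partial_I$ repeatedly. Hence $\eta=\Lie_\xi h$ and $y^{-2}\phi f_{IJ}$ are $O(\sigma^{d-1})$ together with their covariant derivatives.

Each current $\mathcal{V}$ arising in the derivation of (\ref{H2}) thus has $\mathcal{V}(\log\rho)$ and $\nabla\cdot\mathcal{V}$ of order $\rho^{d-1/2}\sigma^{d-1}$. This is integrable over $W$ because $d-\frac12>2$, and then over $Y$. All boundary terms vanish.

\subsection{The identity $Tw=\partial_v^2\Phi$}

Since $L_s(\bar h+sw)=O(s^2)$, the second identity in (\ref{factor}) gives $\cO_0Tw=\partial_v^2J$. We claim that the three parts $\Psi_\Delta$ of $\Psi=Tw$ obey
\begin{equation}
\label{bc}
\Psi_\Delta=O(\rho^{\Delta-1/2})\,,\qquad(\rho\partial_\rho-d+2)\,\Psi_{yy}=O(\rho^{d-1/2})\,.
\end{equation}
The operators $\partial_v$, $\partial_i$ and $y\partial_y=(1-\rho^2)\rho\partial_\rho+i\rho^2\partial_t$ preserve $\cC$, so the first bound follows from (\ref{T}). For the second, let now $f=y^2w$ and $E=\partial_yf_{vv}-2\partial_vf_{vy}$, and work modulo $O(\rho^{d-1/2})$. The source of $w$ is $O(\rho^{2d})$, so the $vv$ Einstein equation gives $\partial_yE=(d-1)E/y$. Then $\Psi_{yy}=\frac{d-2}{d-1}\partial_yE=(d-2)E/y$, which is annihilated by $y\partial_y-d+2$.

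For homogeneous solutions, (\ref{bc}) selects the branch $\rho^\Delta$; its second condition is needed when $d=3,4$. The regular solutions on this branch are the scalar normal modes, for which $|\omega|=\Delta+l+2n>|m|$. The source $J$ is a finite sum of harmonics with $\omega=m$ and is $O(\rho^{2d})$. Hence $\Phi$ exists and is unique. Killing fields preserve (\ref{bc}), so $Tw-\partial_v^2\Phi$ is a sum of scalar normal modes.

Now treat $F$ and $\bar F$ as independent. No mode in $V\oplus\bar V$ has $\omega=m$, so $w$ is unique up to gauge. The algebra $su(1,1)$ preserves $k$ and changes $\theta^I$ only by multiples of $k$, so it commutes with $T$. Therefore $Tw-\partial_v^2\Phi$ is an equivariant bilinear function of $(F,\bar F)$. For $F=\zeta^n$ and $\bar F=1$ it has $\omega=n-2$ and $m=n+2$. No normal mode has these values, so it vanishes. Since $\bar F=1$ generates all $\bar F$, it vanishes identically.

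\section{Calculation of $\gamma_j$}
\label{appC}

\subsection{Eigenvalues of an invariant kernel}

Let $K=\sum_bR_bG_b$ with summable weights $R_b\geq0$. The sum converges because $G_b$ is positive and decreases with $b$. By invariance, $\int dA\,\cD\,(K*\cD)=\sum_jk_j\|\Pi_j(F\otimes F)\|^2$. We claim that, with $U=K*\lambda^\kappa$,
\begin{equation}
\label{kj}
k_j=(-1)^j\int dA\;U\,\lambda^\kappa\;{}_2F_1\big(-j,\,j+2\kappa-1;\,1;\,|\zeta|^2\big)\,.
\end{equation}
The Killing field $\mathcal{X}=\zeta^2\partial_\zeta-\partial_{\bar\zeta}$ commutes with $K*$, and $\mathcal{X}^n\lambda^p=(p)_n\zeta^n\lambda^p$. The matrix element of $K$ between $\zeta_2^j$ and $(\zeta_2-\zeta_1)^j$ therefore gives
\[
k_j=\frac{(\kappa)_j}{j!}\sum_{n=0}^j\binom jn\frac{(-1)^n}{(\kappa)_n}\int dA\;\lambda^\kappa\,\bar\zeta^j\zeta^{j-n}\,\mathcal{X}^nU\,.
\]
After integration by parts this is the integral of $U\lambda^\kappa$ against a fixed polynomial in $|\zeta|^2$. To identify the polynomial, put $U=\lambda^p$. By the Chu--Vandermonde sum, both this expression and (\ref{kj}) equal $4\pi(\kappa-p)_j/(\kappa+p-1)_{j+1}$ for all $p\geq0$. This proves (\ref{kj}).

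\subsection{Auxiliary scalar problems}

For $\nu=\mu,\mu+1,\dots,\mu+4$ consider the sphere $S^{2\nu}$, with $\sigma=(1-n_y)/2$. Let $C_l$ be its zonal harmonic of degree $l$, normalized by $C_l(1)=1$. By Saalsch\"utz's theorem the mean of $\sigma^aC_l(n_y)$ is
\begin{equation}
\label{mean}
(-1)^l\,\frac{\Gamma(2\nu)\,\Gamma(\nu+a)\,\Gamma(a+1)}{\Gamma(\nu)\,\Gamma(a-l+1)\,\Gamma(a+2\nu+l)}\,.
\end{equation}
Hence, with $b=l+\nu-1$, the degree $l$ part of $\sigma^{\kappa-1-\nu}$ has squared norm
\begin{equation}
\label{rb}
r_b^{(\nu)}=\frac{(4\pi)^\nu\,\Gamma(\kappa-1)^2\,\Gamma(\kappa-\nu)^2}{\Gamma(\nu)}\;\frac{(2b+1)\,\Gamma(b+\nu)}{\Gamma(b-\nu+2)\,\Gamma(\kappa-1-b)^2\,\Gamma(\kappa+b)^2}\,.
\end{equation}
Here and below, indeterminate expressions are defined by continuity in the dimension at fixed $l$.

We compute the eigenvalues $k_j^{(\nu)}$ of $\sum_br_b^{(\nu)}G_b$. Let $\cY_\nu$ be $\cY$ with $\mu$ replaced by $\nu$, and put $\chi=\sigma\lambda$ and $\theta=1-\chi$. We have
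\[
\Delta_H\lambda^p=p(p-1)\lambda^p-p^2\lambda^{p+1}\,,\qquad\Delta_{S^{2\nu}}\sigma^a=a(a+\nu-1)\sigma^{a-1}-a(a+2\nu-1)\sigma^a\,.
\]
These imply
\[
\cY_\nu\big(\sigma^{-\nu}\varphi(\chi)\big)=-\sigma^{-\nu-1}(\chi\partial_\chi-1)(\theta\chi\partial_\chi-\nu)\,\varphi\,.
\]
It follows that $\cY_\nu^{-1}(\sigma^{\kappa-1-\nu}\lambda^\kappa)=\sigma^{-\nu}\varphi$, where
\[
\varphi=\frac{(\chi/\theta)^\nu}{\kappa-1}\int_0^\theta s^{\nu-1}(1-s)^{\kappa-\nu-1}ds=\frac{\chi^\kappa}{\nu(\kappa-1)}\,{}_2F_1(\kappa,1;\nu+1;\theta)\,.
\]
Indeed, $\sigma^{-\nu}\varphi$ is $O(\lambda^\nu)$ and has no flux through the pole, so the uniqueness argument of section~\ref{sechartree} applies.

We insert $U=\int dn\,\sigma^{\kappa-1-2\nu}\varphi$ into (\ref{kj}), with $dn=(4\pi)^\nu\,\Gamma(\nu)^{-1}[\sigma(1-\sigma)]^{\nu-1}d\sigma$. At fixed $\theta$, the integral over $|\zeta|^2\in(0,\theta)$ has the weight $(\theta-|\zeta|^2)^{\nu-1}$ and raises the lower parameter of the polynomial from $1$ to $\nu+1$. Thus
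\[
k_j^{(\nu)}=\frac{(-1)^j(4\pi)^{\nu+1}}{\nu^2\,\Gamma(\nu)\,(\kappa-1)}\int_0^1d\theta\;\theta^\nu\chi^{2\kappa-2-\nu}\,{}_2F_1(-j,j+2\kappa-1;\nu+1;\theta)\;{}_2F_1(\kappa,1;\nu+1;\theta)\,.
\]
By Rodrigues' formula, the product of the first three factors in the integrand is $\partial_\theta^j\big(\theta^{\nu+j}\chi^{2\kappa-2-\nu+j}\big)/(\nu+1)_j$. We integrate by parts $j$ times and use
\[
\int_0^1\theta^{c-1}(1-\theta)^{q-1}\,{}_2F_1(a,a';c;\theta)\,d\theta=\frac{\Gamma(c)\,\Gamma(q)\,\Gamma(c+q-a-a')}{\Gamma(c+q-a)\,\Gamma(c+q-a')}\,.
\]
The result is
\begin{equation}
\label{block}
k_j^{(\nu)}=\frac{(4\pi)^{\nu+1}\,\Gamma(\nu)}{(\kappa-1)^2}\,B_j^{(\nu)}\,,\qquad B_j^{(\nu)}=\frac{j!\;\Gamma(j+2\kappa-1-\nu)}{\Gamma(j+2\kappa-1)\,\Gamma(j+\nu+1)}\,.
\end{equation}

\subsection{The tensor weights}

The kernel in (\ref{hartree}) is $\sum_bR_bG_b$, where $R_b$ is the squared norm of the part of $\Theta_{IJ}$ of degree $l=b-\mu+1$ on $S^{2\mu}$. Contracting $\Theta(n)$ with $\Theta(n')$ produces the factor $(n\cdot n')^2-1/(d-1)$. Two applications of the Gegenbauer recurrence give
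\[
\Big(s^2-\frac1{d-1}\Big)C_l(s)=a_+C_{l+2}(s)+a_0C_l(s)+a_-C_{l-2}(s)\,,
\]
where
\begin{gather*}
a_+=\frac{(l+2\mu-1)(l+2\mu)}{(2l+2\mu-1)(2l+2\mu+1)}\,,\qquad a_-=\frac{l(l-1)}{(2l+2\mu-1)(2l+2\mu-3)}\,,\\
a_0=\frac{2(2\mu-1)\,l\,(l+2\mu-1)}{(2\mu+1)(2l+2\mu-3)(2l+2\mu+1)}\,.
\end{gather*}
We apply the addition theorem and compare (\ref{mean}) at $a=\mu+1$ and at $a=\mu+3$. This yields
\begin{gather}
R_b=\frac{P(l)\;r_b^{(\mu)}}{\left[d(d-1)(\mu+2)(\mu+3)\right]^2}\,,\\
P(l)=a_+\left[(\mu-l)_4\right]^2+a_0\left[(\mu+2-l)_2\,(3\mu+1+l)_2\right]^2+a_-\left[(3\mu-1+l)_4\right]^2.\nonumber
\end{gather}
The function $P$ is invariant under $l\to1-2\mu-l$, and its poles cancel. It is therefore a quartic polynomial in $l(l+2\mu-1)$, with leading coefficient $(d-2)/(d-1)$. Evaluating it at $l=0,1,2,3$ gives
\begin{equation}
P(l)=\frac{d-2}{d-1}\sum_{r=0}^4c_{4-r}\,\pi_r(l)\,,\qquad\pi_r(l)=\prod_{i=0}^{r-1}(l-i)(l+2\mu-1+i)\,,
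\end{equation}
with the coefficients (\ref{cr}). By (\ref{rb}), multiplication by $\pi_r$ shifts the dimension:
\[
\pi_r(l)\,r_b^{(\mu)}=\frac{\Gamma(\mu+r)}{(4\pi)^r\,\Gamma(\mu)}\,\frac{\Gamma(\mu+4)^2}{\Gamma(\mu+4-r)^2}\;r_b^{(\mu+r)}\,.
\]
The kernel is thus a combination of the five auxiliary kernels. Using (\ref{block}) and the relation $c_{4-r}\,\Gamma(\mu+r)^2/\Gamma(\mu+4-r)^2=c_r$, we find
\[
H=-\frac{\pi^{\mu+1}(d-2)\,\Gamma(\mu+2)^2}{(d-1)(d+1)^2\,\Gamma(\mu)}\sum_j\sum_{r=0}^4c_r\,B_j^{(\mu+r)}\,\|\Pi_j(F\otimes F)\|^2\,.
\]
To read off $\gamma_j$ we multiply each coefficient by $2/N_d^2$, with $N_d$ from (\ref{Nd}), and restore the factor $16\pi G$. This gives (\ref{gamma}).

\end{document}
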